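\documentclass{amsart}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{hyperref}
\usepackage{fullpage}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sW}{\mathcal{W}}
\newcommand{\sV}{\mathcal{V}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fa}{\mathfrak{a}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{Ex}[thm]{Example}

\begin{document}
\title{Polynomial bounds for maps to varieties with ample cotangent bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
Let $V$ be a smooth complex projective variety. Positivity of the cotangent bundle $\Omega_V$ limits the ways in which a given curve can be mapped to $V$. If $\Omega_V$ is ample, a non-constant map from a curve has no deformations, and its degree is bounded in terms of the genus of the curve. This gives the following extension of the theorem of de Franchis.

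\begin{thm}\textup{\cite{KSW81, NS82}}\label{finite}
If $\Omega_V$ is ample, then each smooth projective curve admits only finitely many non-constant morphisms to $V$.
\end{thm}

One would like to know how this number grows with the genus $g$ of the curve. When $V$ is itself a curve there are explicit bounds \cite{HS83, K86, T99, NP07}, all of them at least exponential in $g$, and it has been asked whether there is a polynomial bound, see \cite{H04, NP07}. The best of these bounds come from counting homomorphisms of Jacobians. That method is not available in general, since there are many simply connected varieties with ample cotangent bundle \cite{BD18, X18}, and for such varieties we know of no subexponential bound, even for hyperelliptic curves. We prove a polynomial bound for curves of bounded gonality and targets of any dimension.

\begin{thm}\label{main}
Let $V$ be a smooth complex projective variety with ample cotangent bundle, and let $\gamma\geq 2$. There is a constant $A=A(V,\gamma)$ such that every curve of genus $g\geq 2$ and gonality at most $\gamma$ admits at most $g^A$ non-constant morphisms to $V$.
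\end{thm}

This is a special case of a bound for rational points on arbitrary varieties over function fields (Theorem \ref{gonal}): the points along which the relative cotangent bundle is ample, with a margin proportional to the height, are polynomially many. The bound is uniform in the variety. For abelian varieties it does not involve the Mordell--Weil rank (Example \ref{abelian}).

Theorem \ref{main} falls short of a full answer to the question above, which has no hypothesis on the gonality. We also do not obtain a bound independent of $g$, which one would expect by analogy with \cite{CHM97}, and our exponent $A$ is not effective.

The proof has three steps. In Section \ref{sec:jets} we show that the general rational solutions of a system of algebraic differential equations cannot be very negative in the directions that the system leaves free. This is a form of Demailly's theorem on the existence of jet differentials \cite{D11}, and the averaging over a simplex that produces the gain is due to Green and Griffiths \cite{GG80} and to Demailly; an algebraic treatment is in \cite{C19}. We need the statement for an arbitrary prime differential ideal, with no control on its singularities, and we give a direct proof. In Section \ref{sec:count} we apply it to fibered powers, in the manner of \cite{CHM97}, and find that the points to be counted satisfy differential equations of bounded order and degree. We then count them by B\'ezout's theorem. Counting points by means of differential equations goes back to Buium \cite{B93}. The scheme of first interpolating an equation and then counting its solutions also occurs in list decoding, see \cite{GW13, Ko15}, and in recent work on Reed--Solomon codes. Theorem \ref{main} is deduced in Section \ref{sec:appl}.

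\subsection{Definitions and Examples}
We work over $\CC$. Curves are smooth, projective and connected, and $K=\CC(t)$ is the function field of $\PP^1$. The degree of a rational function on a curve is the degree of its divisor of poles. For $x\in K^N$ we put $\deg x=\max_i \deg x_i$, and we regard $x$ as a morphism $\PP^1\to(\PP^1)^N$. For a morphism $x$ from a curve to $\PP^N$ we put $\deg x=\deg x^*\sO(1)$.

\begin{definition}\label{defample}
Let $C$ be a curve with function field $L$, let $M$ be a smooth complex projective variety, and let $X$ be a locally closed subscheme of $M_L$. A point $x\in X(L)$ is a morphism $C\to M$. Let $T_x\subseteq x^*T_M$ be the subbundle whose generic fiber is the Zariski tangent space of $X$ at $x$. For $\mu>0$, we say that $x$ is \emph{$\mu$-ample} if every line subbundle of $T_x$ has degree at most $-\mu$.
\end{definition}

Equivalently, every quotient line bundle of $T_x^\vee$ has degree at least $\mu$. In particular $H^0(C,T_x)=0$. For subschemes of $\PP^N_L$ we take $M=\PP^N$, and for subschemes of $\Aff^N_K$ we take $M=(\PP^1)^N$.

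\begin{Ex}\label{Ex1}
Let $V\subseteq\PP^N$ be smooth and projective, and let $X=V_L$, so that $T_x=x^*T_V$. Suppose that $(\Sym^m\Omega_V)(-1)$ is generated by its global sections over an open set $U$, and that $x$ is non-constant and meets $U$. If $\mathcal Q$ is a quotient line bundle of $x^*\Omega_V$, then $\mathcal Q^m\otimes x^*\sO(-1)$ has a non-zero section. Hence $x$ is $(\deg x/m)$-ample. If $\Omega_V$ is ample, this applies with $U=V$.
\end{Ex}

The next example shows that ampleness of $T_x^\vee$, without a margin, does not lead to a polynomial bound.

\begin{Ex}\label{Ex2}
Let $p\in\CC[t]$ be squarefree of degree $2n$ with $p(0)=1$, and define $X\subset\Aff^4_K$ by
\[ z_1z_2=p,\qquad tz_3=z_1-z_2,\qquad t^nz_4=z_1. \]
Each of the $\binom{2n}{n}$ factorizations $p=x_1x_2$ into polynomials of degree $n$ with constant term $1$ gives a point $x\in X(K)$ of degree $n$. The tangent space at $x$ is spanned by $(x_1,-x_2,(x_1+x_2)/t,x_4)$. This rational section of $T_x$ has a pole at $t=0$. It has no zero, as one sees from its first two entries over $\Aff^1$ and from its last entry at $\infty$. So all these points are $1$-ample.
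\end{Ex}

\section{Rational Solutions of Differential Equations}\label{sec:jets}

Let $\CC\{z\}=\CC[z_i^{(j)}: 1\le i\le N,\ j\geq0]$ be the ring of differential polynomials with constant coefficients. We evaluate its elements at points of $K^N$ using the derivation $d/dt$. Note that $d/dt$ is a regular vector field on all of $\PP^1$, and that $\deg x^{(j)}\le (j+1)\deg x$.

Throughout this section $\fp\subset\CC\{z\}$ is a prime differential ideal, $R=\CC\{z\}/\fp$, and $F$ is the fraction field of $R$. We write $R_s$ for the subalgebra of $R$ generated by the $z_i^{(j)}$ with $j\le s$, and $F_s$ for its fraction field. We put $M=(\PP^1)^N$.

\subsection{Coordinates on Jets}

\begin{lemma}\label{free}
There are integers $s\geq1$ and $\rho\geq 0$ with the following properties.
\begin{enumerate}
\item The $F_s$-subspace $W$ of $F/F_s$ spanned by $z_1^{(s+1)},\dots,z_N^{(s+1)}$ has dimension $\rho$, and $y\mapsto y^{(s+1)}$ is a derivation $F_0\to W$.
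\item If $y_1,\dots,y_\rho\in F_0$ map to a basis of $W$, then for each $r\geq1$ the elements $y_l^{(j)}$ with $s<j\le s+r$ are algebraically independent over $F_s$ and generate $F_{s+r}$ over $F_s$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\rho_s$ be the transcendence degree of $F_s$ over $F_{s-1}$, and let $W_s$ be the span in (1). Differentiation is a derivation $F_s\to F/F_s$ which kills $F_{s-1}$, so it induces a surjection $\Omega_{F_s/F_{s-1}}\to W_s$. Hence $\rho_{s+1}\le\dim W_s\le\rho_s$. Choose $s$ so that $\rho_j$ has the same value $\rho$ for all $j\geq s$. The second claim in (1) follows from the Leibniz rule. In (2) we have $F_{s+1}=F_s(y_1^{(s+1)},\dots,y_\rho^{(s+1)})$, and by differentiating we see that the $r\rho$ given elements generate $F_{s+r}$. They are independent because $F_{s+r}$ has transcendence degree $r\rho$ over $F_s$.
\end{proof}

The integer $\rho$ is the \emph{differential dimension} of $\fp$. Until Theorem \ref{key} we assume $\rho\geq1$.

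\begin{definition}
A \emph{frame} is a sequence $y=(y_1,\dots,y_\rho)$, chosen among the functions $z_i$ and those $1/z_i$ with $z_i\notin\fp$, which maps to a basis of $W$. Given a frame, we put $u_{lj}=y_l^{(s+1+j)}$ for $j\geq0$. For a multi-index $\alpha=(\alpha_{lj})_{1\le l\le\rho,\,j\geq1}$ we put
\[ u^\alpha=\prod_{l,\ j\geq1} u_{lj}^{\alpha_{lj}},\qquad |\alpha|=\sum_{l,j} j\alpha_{lj},\qquad \deg_l\alpha=\sum_j\alpha_{lj},\qquad \deg\alpha=\sum_l\deg_l\alpha. \]
We call $|\alpha|$ the \emph{weight} of $u^\alpha$.
\end{definition}

There are finitely many frames. For each of them, the monomials $u^\alpha$ are linearly independent over $F_{s+1}$, by (\ref{free}). The next lemma says that in a change of frame the complexity of a coefficient depends only on the loss of weight, and not on the weight itself. If $\Lambda$ is a $\CC$-subspace of a field, $\Lambda^e$ denotes the span of the products of $e$ elements of $\Lambda$.

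\begin{lemma}\label{change}
There is a finite-dimensional $\CC$-subspace $\Lambda\subset F_{s+1}$, containing $1$, such that for any two frames $y,\tilde y$ and all $j\geq1$,
\[ \tilde u_{lj}=\sum_i q_{li}u_{ij}+\sum_{|\alpha|<j}g_\alpha u^\alpha,\qquad q_{li}\in\Lambda,\quad g_\alpha\in\Lambda^{j-|\alpha|}, \]
where $(q_{li})$ is the matrix relating the two bases of $W$.
\end{lemma}
\begin{proof}
It is enough to treat one pair of frames. We have $\tilde u_{l0}=\sum_i q_{li}u_{i0}+q_l$ with $q_{li},q_l\in F_s$. There are derivations $v_0,\dots,v_\rho$ of $F_s$ such that $f'=v_0(f)+\sum_i v_i(f)u_{i0}$ for $f\in F_s$. So on the polynomial ring $F_s[u_{ij}:j\geq0]$ differentiation is a sum of two derivations $\delta+\tau$. Here $\delta=v_0+\sum_i u_{i0}v_i$ acts on the coefficients, while $\tau$ is $F_s$-linear and $\tau u_{ij}=u_{i,j+1}$.

For a suitable non-zero $f\in R_s$, the ring $R_s[1/f]$ is stable under all the $v_i$ and contains all the $q_{li}$ and $q_l$. Let $\Lambda_0$ be the span of $1$, the $u_{i0}$, the $q_{li}$, the $q_l$, and a finite set of generators of this ring. Choose $c$ with $\delta\Lambda_0\subseteq\Lambda_0^c$. Then $\delta$ maps $\Lambda_0^ru^\alpha$ into $\Lambda_0^{r+c}u^\alpha$, and $\tau$ maps it into $\sum_{|\beta|=|\alpha|+1}\Lambda_0^ru^\beta$. Now $\tilde u_{lj}=(\delta+\tau)^j\tilde u_{l0}$ and $\tilde u_{l0}\in\Lambda_0^2$. Thus the part of weight $j$ is $\tau^j\tilde u_{l0}=\sum_i q_{li}u_{ij}$, and the coefficients in weight $j-e$ lie in $\Lambda_0^{2+ce}$. We may take $\Lambda=\Lambda_0^{2+c}$.
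\end{proof}

Multiplying these formulas, we get
\begin{equation}\label{transition}
\tilde u^\beta=\sum_{|\alpha|\le|\beta|}g_{\beta\alpha}u^\alpha,
\end{equation}
where $g_{\beta\alpha}$ is a sum of terms, each of which is the product of an element of $\Lambda^{|\beta|-|\alpha|}$ and at most $\deg\alpha$ of the $q_{li}$.

For positive integers $k$ and $m$, let $I=I_{k,m}$ be the set of multi-indices with $|\alpha|\le m$ and $\alpha_{lj}=0$ for $j>k$. Put
\[ \sigma_k=1+\frac12+\dots+\frac1k,\qquad \lambda=\frac{m}{\rho k+1},\qquad b=\lambda\sigma_k, \]
and for $\alpha\in I$ put
\[ e(\alpha)=m-|\alpha|,\qquad \Delta(\alpha)=e(\alpha)+\sum_l|\deg_l\alpha-b|. \]
The gain in our construction comes from the fact that $\Delta(\alpha)$ is usually of size $\lambda$, which is small compared with $b$ when $k$ is large.

\begin{lemma}\label{moments}
For each integer $p\geq1$ there is a constant $\kappa$, depending only on $p$ and $\rho$, such that for every $k$, and for all $m$ sufficiently large in terms of $k$,
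\[ \sum_{\alpha\in I}\Delta(\alpha)^p\le\kappa\lambda^p\,\#I. \]
\end{lemma}
\begin{proof}
By the Cauchy--Schwarz inequality we may assume that $p$ is even. Let $r=\rho k+1$. As $m\to\infty$, the points $\xi=(e(\alpha)/m,\,(j\alpha_{lj}/m)_{l,j})$ become equidistributed in the simplex $\{\xi\in\mathbb R_{\geq0}^r:\sum\xi_i=1\}$. Each of the $\rho+1$ terms of $\Delta(\alpha)$ has the form $m|\sum c_i\xi_i|$. For the first term, $c$ is a coordinate vector. For the others, $c$ is obtained from a permutation of $(1,1/2,\dots,1/k,0,\dots,0)$ by subtracting the mean $\sigma_k/r$ from each entry. In all cases $|\sum c_i|\le1$ and $\sum c_i^2\le2$.

The mean of $(\sum c_i\xi_i)^p$ over the simplex is $\binom{r+p-1}{p}^{-1}h_p(c)$, where $h_p$ is the complete symmetric polynomial. Since $|\sum c_i^j|\le2^{j/2}$ for all $j\geq1$, Newton's identities bound $h_p(c)$ in terms of $p$. So the mean is at most a constant times $r^{-p}$.
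\end{proof}

\subsection{The Degree of the Free Directions}

We will use the following standard estimate. If $\sL_1,\dots,\sL_r$ are line bundles on a projective scheme of dimension $n$, then
\begin{equation}\label{growth}
h^i(\sL_1^{m_1}\otimes\dots\otimes\sL_r^{m_r})=O\big((1+|m_1|+\dots+|m_r|)^n\big).
\end{equation}
Indeed, write each $\sL_j$ as a difference of two effective Cartier divisors. Changing $m_j$ by one then changes $h^i$ by at most the dimension of some cohomology groups on these divisors, and \eqref{growth} follows by induction on $n$.

\begin{thm}\label{key}
Let $\fp\subset\CC\{z\}$ be a prime differential ideal of differential dimension $\rho$, and let $\eta>0$. There is a differential polynomial $G\notin\fp$ with the following property. If $x\in K^N$ is a zero of $\fp$ and $G(x)\neq0$, then $x^*T_M$ has a subbundle $\sV$ of rank $\rho$ such that
\begin{enumerate}
\item the generic fiber of $\sV$ is annihilated by $dp$ for every $p\in\fp\cap\CC[z_1,\dots,z_N]$, and
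\item $\deg\sV\geq-\eta\deg x$.
\end{enumerate}
\end{thm}
\begin{proof}
We may assume $\rho\geq1$. Let $Z$ be a smooth projective variety with function field $F_{s+1}$, and let $n=\dim Z\geq1$. The functions $z_i$ define a rational map $\pi:Z\dashrightarrow M$, and the derivation in (\ref{free}) exhibits $W\otimes_{F_s}F_{s+1}$ as a quotient of the generic fiber of $\pi^*\Omega_M$. After blowing up $Z$, we may assume that $\pi$ is a morphism, that this quotient extends to a locally free quotient $\pi^*\Omega_M\to\sW$, and that $\sW$ has a filtration whose quotients are line bundles $\sO(\Theta_1),\dots,\sO(\Theta_\rho)$.

For a frame $y$, let $U_y\subseteq Z$ be the open set where the $y_l$ are regular and the $dy_l$ give a basis of $\sW$. These sets cover $Z$, because the functions $z_i^{\pm1}$ provide local coordinates at every point of $M$. On $U_y\cap U_{\tilde y}$ the matrix $(q_{li})$ of (\ref{change}) is regular and invertible. Choose a very ample effective divisor $P$ such that $\Lambda\subseteq H^0(Z,\sO(P))$ and such that $P-K_Z$ and all the $P\pm\Theta_l$ are very ample.

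Choose a non-zero $f\in R_{s+1}$ such that $Z^0=\Spec R_{s+1}[1/f]$ is an open subset of $Z$, contained in every $U_y$ and disjoint from $P$. A zero $x\in K^N$ of $\fp$ with $f(x)\neq0$ gives a homomorphism of differential rings $R[1/f]\to K$. Hence it gives a morphism $\hat x:\PP^1\to Z$ which lifts $x$ and meets $Z^0$. A basis of $H^0(Z,\sO(P))$ consists of fixed polynomials in $1/f$ and the $z_i^{(j)}$, $j\le s+1$. So there is a constant $\kappa_0$, independent of $x$, with
\[ \deg\hat x^*P\le\kappa_0\deg x. \]
Fix a rational number $0<\theta<1$ with $\theta\kappa_0\le\eta$. We will take $k$ large, and then $m$ large and so divisible that $b$ and $a=\theta b$ are integers. The constants $\kappa_1,\kappa_2,\dots$ below are positive and independent of $k$ and $m$. Put
\[ \sL=\sO(aP)\ \otimes\ (\det\sW)^{-b}. \]

We first construct polynomials in the jets whose coefficients are sections of $\sL$ with small poles. By \eqref{transition} and (\ref{change}), the $F_{s+1}$-span of the $u^\alpha$, $\alpha\in I$, does not depend on the frame. Inside it, consider on $U_y$ the sheaf
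\[ \bigoplus_{\alpha\in I}\sO(e(\alpha)P)\,u^\alpha. \]
On $U_y\cap U_{\tilde y}$ the poles of $g_{\beta\alpha}$ are bounded by $(|\beta|-|\alpha|)P$, and $e(\beta)+|\beta|-|\alpha|=e(\alpha)$. So these sheaves agree on overlaps and define a vector bundle $\sE$ on $Z$. It is filtered by weight, and by (\ref{change}) the quotient of weight $w$ is
\[ \bigoplus_{m_1+2m_2+\dots+km_k=w}\Sym^{m_1}\sW\otimes\dots\otimes\Sym^{m_k}\sW\otimes\sO((m-w)P). \]
Therefore $\sE\otimes\sL$ has a filtration whose quotients are the line bundles $\sO(D_\alpha)$, $\alpha\in I$, where
\[ D_\alpha=(a+e(\alpha))P+\sum_l(\deg_l\alpha-b)\Theta_l. \]
If $\Delta(\alpha)\le a/2$, then $D_\alpha$ is the sum of $a'P$, for an integer $a'\geq a/2$, and of some divisors $P\pm\Theta_l$. In this case $h^1(D_\alpha)=0$ by Kodaira vanishing, and $h^0(D_\alpha)\geq(a/2)^n/n!$. If $\Delta(\alpha)>a/2$, then both $a^n$ and $h^1(D_\alpha)$ are bounded by a constant times $\Delta(\alpha)^n$, by \eqref{growth}. So for every $\alpha$,
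\[ h^0(D_\alpha)-h^1(D_\alpha)\geq\kappa_1a^n-\kappa_2\Delta(\alpha)^n. \]
Since $h^0-h^1$ is superadditive in short exact sequences, (\ref{moments}) gives
\begin{equation}\label{lower}
h^0(Z,\sE\otimes\sL)\geq(\kappa_1\theta^n\sigma_k^n-\kappa_3)\,\lambda^n\,\#I.
\end{equation}

We next remove the poles. Write a section of $\sE\otimes\sL$ in the frame $y$ as $\sum_\alpha g_{y,\alpha}u^\alpha$, where the $g_{y,\alpha}$ are rational sections of $\sL$. On $U_y$ the poles of $g_{y,\alpha}$ are bounded by $e(\alpha)P$. On any other $U_{\tilde y}$ we have $g_{y,\alpha}=\sum_\beta g_{\tilde y,\beta}\,g_{\beta\alpha}$, so by \eqref{transition} its poles there are bounded by $(e(\alpha)+\deg\alpha)P$. Write $P=P'+P''$, where $P'$ consists of the components that meet $U_y$. Then
\[ g_{y,\alpha}\in H^0\big(Z,\sL(e(\alpha)P'+(e(\alpha)+\deg\alpha)P'')\big). \]
Subtract the components of $e(\alpha)P'$ one at a time and apply \eqref{growth} on each of them. As $a\le b$ and $\deg\alpha\le\rho b+\Delta(\alpha)$, we find that the sections which are regular on $U_y$ form a subspace of codimension at most $\kappa_4\Delta(\alpha)(b+\Delta(\alpha))^{n-1}$. Sum over $\alpha$ and over the finitely many frames, and use (\ref{moments}) again. The requirement that every $g_{y,\alpha}$ be regular on $U_y$ thus imposes at most
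\[ \kappa_5\,\sigma_k^{n-1}\lambda^n\,\#I \]
linear conditions. For $k$ large this is less than the right side of \eqref{lower}, since $\sigma_k\to\infty$. So there is a non-zero section $G_0$ of $\sE\otimes\sL$ whose coefficients in each frame $y$ are regular on $U_y$.

The bundle $\sL$ is trivial on $Z^0$, and a trivialization identifies $G_0$ with a non-zero element of $R[1/f]$. Choose $r\geq0$ with $f^rG_0\in R$, and let $G\in\CC\{z\}$ represent $f^{r+1}G_0$. Let $x$ be a zero of $\fp$ with $G(x)\neq0$. Then $\hat x$ is defined, and $G_0(x)$ is a non-zero rational section of $\hat x^*\sL$. Given a point of $\PP^1$, choose a frame $y$ such that $\hat x$ maps this point into $U_y$. The functions $y_l(x)$ are regular there, hence so are all their derivatives, and so are the $\hat x^*g_{y,\alpha}$. Thus $G_0(x)$ has no poles, and $\deg\hat x^*\sL\geq0$. This says that
\[ \deg\hat x^*\sW\le\theta\deg\hat x^*P\le\eta\deg x. \]
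Put $\sV=\hat x^*\sW^\vee\subseteq x^*T_M$. It satisfies (2). It satisfies (1) because a polynomial $p\in\fp$ of order zero is zero in $F_0$, so that $dp$ maps to zero in $\sW$ over $Z^0$.
\end{proof}

\section{Counting Ample Points}\label{sec:count}

\subsection{Points over the Projective Line}

Fix positive integers $N$, $D$ and a real number $\epsilon>0$. In this subsection, a quantity is \emph{bounded} if it is bounded in terms of $N$, $D$ and $\epsilon$, and the constants implied by $O(\cdot)$ are bounded.

Let $d\geq2$ be an integer, and let $X\subseteq\Aff^N_K$ be the subscheme defined by polynomials of degree at most $D$ whose coefficients are elements of $K$ of degree at most $d$. We write $\Sigma(X,d)$ for the set of $\epsilon d$-ample points $x\in X(K)$ with $\deg x\le d$.

\begin{lemma}\label{ode}
For each $i$ there is a non-zero differential polynomial $Q_i$ in one variable, with coefficients in $K$ and of bounded order and degree, such that $Q_i(x_i)=0$ for all $x\in\Sigma(X,d)$.
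\end{lemma}
\begin{proof}
By discarding linearly dependent equations and adding trivial ones, we may assume that $X$ is given by exactly $\binom{N+D}{N}$ equations. They can be written $p_\nu(w,z)=0$, where the $p_\nu$ are universal polynomials over $\CC$ and $w\in K^e$, $e=\binom{N+D}{N}^2$, is the list of coefficients. Fix an integer
\[ n>e+(2e+1)/\epsilon. \]
Let $\Sigma\subseteq K^{e+nN}$ be the set of all tuples $\mathbf x=(w,x^1,\dots,x^n)$ with $x^1,\dots,x^n\in\Sigma(X,d)$, where now $d$ and $X$ are allowed to vary. We may assume that $\Sigma$ is not empty. Let $\fa$ be the ideal of differential polynomials with constant coefficients that vanish on $\Sigma$. It depends only on $N$, $D$ and $\epsilon$. By the Ritt--Raudenbush theorem \cite[Ch.~VII]{Ka57}, every radical differential ideal is a finite intersection of prime differential ideals. Write $\fa=\fp_1\cap\dots\cap\fp_c$ irredundantly.

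Let $\fp$ be one of these primes and let $\rho$ be its differential dimension. We claim that $\rho<n$. Take $G\notin\fp$ from (\ref{key}) with $\eta=1$, and take $G'\notin\fp$ lying in all the other primes. Since $GG'\notin\fa$, there is a tuple $\mathbf x\in\Sigma$, coming from some $X$ and $d$, at which $G$ and $G'$ do not vanish. It is a zero of $\fp$, because $G'\fp\subseteq\fa$. So (\ref{key}) gives a bundle $\sV$ of rank $\rho$ and degree at least $-d$. Project $\sV$ to $w^*T_{(\PP^1)^e}$. The latter is globally generated of degree at most $2ed$, so the image has rank at most $e$ and degree at most $2ed$. The equations $p_\nu(w,x^j)$ belong to $\fa$, so the kernel is contained in $T_{x^1}\oplus\dots\oplus T_{x^n}$. It is therefore a sum of at least $\rho-e$ line bundles, each of degree at most $-\epsilon d$. Hence
\[ -d\le\deg\sV\le 2ed-(\rho-e)\epsilon d, \]
which proves the claim.

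By (\ref{free}), the field $F_r$ attached to $\fp$ has transcendence degree $\rho r$ plus a constant, for $r$ large. Since $\rho<n$, the $n$ coordinates $x^1_i,\dots,x^n_i$ and their derivatives satisfy a non-trivial polynomial relation modulo $\fp$. Multiplying these relations over all the primes, we get a non-zero differential polynomial $P_i$ in $n$ variables, depending only on $N$, $D$ and $\epsilon$, with $P_i(x^1_i,\dots,x^n_i)=0$ on $\Sigma$.

Now fix $X$ and $d$, and let $S\subseteq K$ be the set of $i$-th coordinates of points of $\Sigma(X,d)$. Then $P_i$ vanishes on $S^n$. If some substitution of elements of $S$ for the last $n-1$ variables leaves a non-zero differential polynomial in the first, we take this for $Q_i$. If not, then the coefficients of $P_i$ with respect to the first variable and its derivatives all vanish on $S^{n-1}$, and we repeat the argument with a non-zero one. The process ends at the latest when one variable is left.
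\end{proof}

\begin{thm}\label{line}
There is a constant $A=A(N,D,\epsilon)$ such that $\#\Sigma(X,d)\le d^A$ for all $X$ and $d$ as above.
\end{thm}
\begin{proof}
Let $Q_i$ be as in (\ref{ode}), let $r_i$ be its order, and let $S_i=\partial Q_i/\partial z^{(r_i)}$. If $Q_i$ has a zero, then it is not an element of $K$, so $S_i$ is a non-zero polynomial of smaller degree. For the points with $S_i(x_i)=0$ we replace $Q_i$ by $S_i$, and continue. This divides $\Sigma(X,d)$ into a bounded number of classes. Dividing further according to the degrees of the coordinates costs a factor $(d+1)^N$. So it suffices to bound the size of a finite set $\Gamma\subseteq\Sigma(X,d)$ on which
\[ Q_i(x_i)=0,\qquad S_i(x_i)\neq0,\qquad \deg x_i=d_i\qquad(1\le i\le N), \]
for fixed $Q_i$ and $d_i\le d$.

For $x\in\Gamma$, let $\zeta(x)\in K^\nu$ be the vector whose entries are the $x_i^{(j)}$ with $j\le r_i$ and the $v_i=1/S_i(x_i)$. Here $\nu$ is bounded. Differentiating $Q_i(x_i)=0$ expresses $x_i^{(r_i+1)}$ as a polynomial in these entries, and then $v_i'=-v_i^2\,S_i(x_i)'$ is such a polynomial as well. So all the $\zeta(x)$ satisfy one system
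\[ \zeta'=\Phi(\zeta), \]
where $\Phi$ is a polynomial map of bounded degree with coefficients in $K$, and the system includes the equations $(x_i^{(j)})'=x_i^{(j+1)}$ for $j<r_i$. After translating $t$, we may assume that the coefficients of $\Phi$, of the $S_i$ and of the equations of $X$ are regular at $t=0$, as are all the $\zeta(x)$.

Each $\zeta_0\in\CC^\nu$ is the initial value of a unique power series solution of the system. By induction on $j$, the coefficient of $t^j$ in this solution is a polynomial in $\zeta_0$ of degree $O(j+1)$. Let $x[\zeta_0]\in\CC[[t]]^N$ be the components of the solution that correspond to $x_1,\dots,x_N$. Choose an integer $\ell=O(d)$ which exceeds $2d$ and all the $r_i$, and which exceeds $\deg p(x)$ for every defining equation $p$ of $X$ and every $x\in K^N$ of degree at most $d$. Let $Y\subseteq\CC^\nu$ be the set of $\zeta_0$ such that
\begin{enumerate}
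\item the relations $v_iS_i=1$ hold at $t=0$;
\item for each $i$, the linear map $(f,g)\mapsto g\,x_i[\zeta_0]-f \bmod t^\ell$, on pairs of polynomials of degree at most $d_i$, is not injective;
\item $p(x[\zeta_0])\equiv0\bmod t^\ell$ for every defining equation $p$ of $X$.
\end{enumerate}
Condition (2) is the vanishing of minors of size $2d_i+2$ with entries of degree $O(d)$. So $Y$ is defined by polynomials of degree $O(d^2)$. The map $x\mapsto\zeta(x)|_{t=0}$ embeds $\Gamma$ in $Y$.

We claim that the image of each $x\in\Gamma$ is an isolated point of $Y$. If not, there is a non-constant holomorphic arc $\zeta_u$ in $Y$ which passes through it at $u=0$. Write $x_i=f_i/g_i$ in lowest terms, so that $g_i(0)\neq0$. Since $\ell>2d_i$, the kernel in (2) at $u=0$ is spanned by $(f_i,g_i)$. For small $u$ the kernel therefore has dimension one and varies holomorphically. Viewed as binary forms of degree $d_i$, the polynomials $f_i$ and $g_i$ have no common zero. So we obtain a holomorphic family of morphisms $x_u:\PP^1\to(\PP^1)^N$ of the same degrees, equal to $x$ at $u=0$, with $x_u\equiv x[\zeta_u]\bmod t^\ell$. By (3) and the choice of $\ell$, each $x_u$ lies in $X(K)$. The family is not constant, since $x_u$ determines $\zeta_u$ by (1). Its first non-vanishing derivative with respect to $u$ at $u=0$ is then a non-zero global section of $T_x$. This is impossible, as $x$ is $\epsilon d$-ample.

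By B\'ezout's theorem \cite[\S12.3]{F98}, a subset of $\CC^\nu$ defined by polynomials of degree at most $\delta$ has at most $\delta^\nu$ isolated points. Hence $\#\Gamma=O(d^{2\nu})$. Since $d\geq2$, the bounded factors can be absorbed in the exponent.
\end{proof}

\subsection{Points over Curves of Bounded Gonality}

We pass to other curves by restriction of scalars.

\begin{thm}\label{gonal}
Given positive integers $N,D,\gamma$ and a real number $\epsilon>0$, there is a constant $A$ with the following property. Let $d\geq2$ be an integer, and let $C$ be a curve of genus at most $d$ and gonality at most $\gamma$, with function field $L$. Let $X\subseteq\PP^N_L$ be defined by forms of degree at most $D$ whose coefficients are rational functions of degree at most $d$ on $C$. Then $X(L)$ contains at most $d^A$ points which have degree at most $d$ and are $\epsilon d$-ample.
\end{thm}
\begin{proof}
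The implied constants may now depend on $\gamma$ as well. We may assume that there is a morphism $\pi:C\to\PP^1$ of degree exactly $\gamma$. Write $\pi_*\sO_C=\bigoplus_{k=1}^\gamma\sO(-e_k)$, where $e_k\geq0$ and $\sum e_k=g(C)+\gamma-1$. This gives a basis $b_1,\dots,b_\gamma$ of $\pi_*\sO_C$ over $\Aff^1$ such that the $t^{-e_k}b_k$ are a basis near $\infty$. Each $b_k$ has degree $O(d)$. Let $w=\sum_k v_kb_k\in L$ with $v_k\in K$, and let $E$ be the push-forward of the divisor of poles of $w$. Then $v_k\in H^0(\PP^1,\sO(E-e_k\infty))$, and so
\begin{equation}\label{components}
\deg v_k\le\deg w,\qquad \deg(t^{e_k}v_k)\le\deg w.
\end{equation}

Fix linear forms $\ell_0,\dots,\ell_{\gamma N}$ on $\PP^N$ over $\CC$, any $N+1$ of which are independent. It suffices to count the points $x=(x_0:\dots:x_N)$ for which $J=\{j:\ell_j(x)\neq0\}$ is a given set. Choose $j_0\in J$. The functions $w_{ij}=x_i/\ell_j(x)$, $j\in J$, identify the open subscheme $X_J=\{\ell_j\neq0\text{ for }j\in J\}$ of $X$ with the affine scheme
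\[ \ell_j(w_j)=1,\qquad w_{j_0}=\ell_j(w_{j_0})\,w_j,\qquad p(w_{j_0})=0, \]
where $w_j=(w_{0j},\dots,w_{Nj})$ and $p$ runs over the equations of $X$. Substitute $w_{ij}=\sum_kv_{ijk}b_k$, take the components of these equations in the basis $b_k$, and add new variables and equations $\tilde v_{ijk}=t^{e_k}v_{ijk}$. We obtain an affine scheme $X'$ over $K$ with $X'(B)=X_J(B\otimes_KL)$ for every $K$-algebra $B$. The number of variables and the degrees of the equations are bounded. By \eqref{components}, the coefficients have degree $O(d)$, and a point $x$ of degree at most $d$ corresponds to a point $v\in X'(K)$ of degree at most $d$.

We claim that $v$ is $(\epsilon d/\gamma)$-ample if $x$ is $\epsilon d$-ample. Let $E$ be a divisor on $\PP^1$ and let $\xi$ be a non-zero section of $T_v(E)$. The tangent space of $X'$ at $v$ is the tangent space of $X$ at $x$, viewed as a vector space over $K$, so $\xi$ is also a rational section of $T_x$. Let $q\in\PP^1$, and let $f$ be a local equation of $E$ at $q$. At most $N$ of the forms $\ell_j$ vanish at any point of $\PP^N$. So some $\ell_j$ vanishes at no point of $x(\pi^{-1}(q))$, and this $j$ lies in $J$. The $w_{ij}$ are regular along $\pi^{-1}(q)$. Hence the $v_{ijk}$, or the $\tilde v_{ijk}$ if $q=\infty$, are regular at $q$. The corresponding components of $f\xi$ are then regular at $q$, so its $w_{ij}$-components are regular along $\pi^{-1}(q)$. As the $w_{ij}$ contain a system of coordinates on $\{\ell_j\neq0\}$, this shows that $\xi$ is a section of $T_x(\pi^*E)$. Therefore $\gamma\deg E\geq\epsilon d$, which is the claim.

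The theorem now follows from (\ref{line}) applied to $X'$, with $d$ replaced by a bounded multiple of $d$ and $\epsilon$ decreased accordingly.
\end{proof}

\section{Bounding the Number of Maps}\label{sec:appl}

By Example \ref{Ex1}, the following statement contains Theorem \ref{main}. It also applies when $\Omega_V$ is only ample over an open set $U$, in the sense of that example, and then it bounds the number of non-constant maps that meet $U$.

\begin{thm}\label{maps}
Let $V\subseteq\PP^N$ be a smooth projective variety, let $\gamma\geq2$ and let $\epsilon>0$. There is a constant $A$ such that every curve $C$ of genus $g\geq2$ and gonality at most $\gamma$ admits at most $g^A$ non-constant morphisms $f:C\to V$ for which all quotient line bundles of $f^*\Omega_V$ have degree at least $\epsilon\deg f$.
\end{thm}
\begin{proof}
The map $f^*\Omega_V\to\Omega_C$ is non-zero, so $\deg f\le(2g-2)/\epsilon$. To apply (\ref{gonal}) we also need the genus to be bounded in terms of the degree.

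Fix a morphism $C\to\PP^1$ of degree at most $\gamma$. The extension $\CC(C)/K$ has at most $2^\gamma$ intermediate fields. So it suffices to count the maps $f$ whose affine coordinates generate a given intermediate field $\CC(C')$ over $K$. Such an $f$ comes from a unique $f':C'\to V$. Let $\delta=\deg f'$, so that $1\le\delta\le(2g-2)/\epsilon$. Pulling quotient line bundles back to $C$, we see that $f'$ is an $\epsilon\delta$-ample point of $V$ over $\CC(C')$.

A general linear combination $w$ of the affine coordinates of $f'$ generates $\CC(C')$ over $K$ and has degree at most $\delta$. Thus $(t,w)$ maps $C'$ birationally onto its image in $\PP^1\times\PP^1$, and so $g(C')\le\gamma\delta$. We apply (\ref{gonal}) to $C'$, with $d=\gamma\delta$ and with $\epsilon/\gamma$ in place of $\epsilon$. For each $\delta$ there are at most $(\gamma\delta)^{A'}$ maps $f'$, where $A'$ depends only on $V$, $\gamma$ and $\epsilon$. Summing over $\delta$ gives the theorem.
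\end{proof}

The target may also vary in a family.

\begin{cor}\label{family}
Let $Y$ be a projective variety with a fixed projective embedding, and let $\mathcal X\subseteq\PP^N\times Y$ be a locally closed subscheme which is smooth over $Y$. Given $\gamma$ and $\epsilon>0$, there is a constant $A$ with the following property. Let $d\geq2$, let $C$ be a curve of genus at most $d$ and gonality at most $\gamma$, and let $\varphi:C\to Y$ have degree at most $d$. Then $\varphi$ has at most $d^A$ lifts $x:C\to\mathcal X$, of degree at most $d$ in $\PP^N$, for which all quotient line bundles of $x^*\Omega_{\mathcal X/Y}$ have degree at least $\epsilon d$.
\end{cor}
\begin{proof}
Let $X\subseteq\PP^N_{\CC(C)}$ be the pull-back by $\varphi$ of the scheme-theoretic closure of $\mathcal X$. It is defined by forms of fixed degree whose coefficients have degree $O(d)$. For a lift $x$ we have $T_x=x^*T_{\mathcal X/Y}$, by smoothness. So (\ref{gonal}) applies, after replacing $d$ by a fixed multiple and decreasing $\epsilon$ accordingly.
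\end{proof}

\begin{Ex}\label{abelian}
Let $\mathcal X\to Y$ be a quasi-projective semi-abelian scheme with Hodge bundle $\mathbb E$. Then $x^*\Omega_{\mathcal X/Y}=\varphi^*\mathbb E$ for every lift $x$. Suppose that $C$ and $\varphi$ are as in (\ref{family}) and that all quotient line bundles of $\varphi^*\mathbb E$ have degree at least $\epsilon d$. Then $\varphi^*\mathcal X$ has at most $d^A$ sections of degree at most $d$. Counting lattice points in the Mordell--Weil group gives instead a bound that is exponential in the rank.
\end{Ex}

\begin{Ex}
Let $\mathcal X$ be a smooth projective variety of dimension $n\geq2$ with ample canonical bundle, and let $\mathcal X\to\PP^1$ be a surjective morphism. A section $x$ lies in the smooth locus of this morphism, and its normal bundle has degree $-2-K_{\mathcal X}\cdot x$. If the normal bundle is balanced, then each of its summands has degree at most $1-(K_{\mathcal X}\cdot x)/(n-1)$. By (\ref{family}), for $d$ large there are at most $d^A$ sections of degree $d$ with balanced normal bundle.
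\end{Ex}

\end{document}
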